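# Optimal Integrability of Terminal Conditions of Convex BSDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how integrable a terminal condition has to be for a convex BSDE to be solvable. To every positive convex generator $g(y,z)$ that decreases in $y$ we attach the value function $\Lambda$ of a deterministic control problem. A terminal condition $X\ge0$ has a supersolution if $E[Xe^{\theta\Lambda(X)}]<\infty$ for some $\theta>1$, and a solution if moreover $g$ is real-valued with quadratic growth. If this moment is infinite for some $\theta<1$, then some terminal condition with the law of $X$ has no supersolution. We also find the threshold for nonconvex generators of at most linear growth. This yields an integral test on the generator which is necessary and sufficient for solvability on all of $L^1$.

**Keywords:** Convex Duality; Supersolutions of BSDEs; Unbounded Terminal Conditions; Relative Entropy.

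## 1 Introduction

Backward stochastic differential equations (BSDEs), in the nonlinear form due to Pardoux and Peng [17], describe prices under nonlinear wealth dynamics, recursive utilities and time consistent risk measures. In each application one first needs to know which terminal conditions can be evaluated at all. This paper approaches that question through convex duality.

Drapeau, Heyne and Kupper [6] proved that a BSDE with a positive convex generator has a minimal supersolution as soon as it has a supersolution. Drapeau, Kupper, Rosazza Gianin and Tangpi [7] represented it as a supremum of penalized, discounted expectations. Both results allow the value $+\infty$. Our objective is to find, for a given generator, the integrability at which the value passes from finite to infinite.

Sufficient conditions have been obtained for one growth rate at a time. Briand et al. [2] treat integrable terminal conditions under the growth $|z|^\alpha$ with $\alpha<1$. Fan, Hu and Tang [10] extend this to $|z|(\ln|z|)^\lambda$ with $\lambda<-1/2$. Hu and Tang [14] found the threshold for linear growth. The growth $|z|(\ln|z|)^\lambda$ with $\lambda>0$ is studied in [1, 9], and $|z|^\alpha$ with $1<\alpha<2$ in [8]. The quadratic case is due to Kobylanski [15] and Briand and Hu [3], and Delbaen, Hu and Bao [4] showed that superquadratic equations are ill-posed. See [11] for a survey. To our knowledge, matching necessary conditions have been available only for linear growth and for quadratic generators that a change of variable linearizes.

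In this work we give one formula for the threshold, valid for all generators $g(y,z)$ in the class of [7] that vanish at the origin. No regularity of the growth is assumed, and the generator may depend on the value process. The formula gives the exact constants on the scales above. It also locates the end of the $L^p$ theory. A convex generator $g(z)$ admits all terminal conditions in some $L^p$, $p<\infty$, if and only if $g(z)=O(|z|\sqrt{\ln|z|})$. When $g(z)\sim b|z|\sqrt{\ln|z|}$, the critical exponent solves $p-1-\ln p=b^2T/2$.

The proof starts from the representation of [7]. We condition a dual measure on the event that the claim is large, and read off the additional drift from Föllmer's entropy formula [12]. Path by path, the dual variables and this drift form a control for a deterministic problem. Conversely, a good deterministic control yields a dual measure that abandons unpromising paths early. Duality was used for linear growth in [14], and together with entropy for quadratic growth in [5]. The opposite problem, finding the cheapest terminal condition with a given law, is studied by Xu, Xu and Zhou [18].

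Our second theme is solvability on $L^1$, which no convex generator depending on $z$ enjoys. We determine the threshold for every continuous positive generator $g(z)$ of at most linear growth. This includes the range $-1/2\le\lambda<0$ of the logarithmic scale. For $g(z)=G(|z|)$ with $G$ nondecreasing, every integrable terminal condition admits a solution if and only if $\int_1^\infty G(r)^2r^{-3}\,dr<\infty$. The sufficiency part uses the test function method of Fan, Hu and Tang [9, 11]. We do not treat uniqueness, or terminal conditions lying exactly on the threshold.

Section 2 fixes the setting and collects the facts we need about supersolutions. Section 3 contains the threshold theorem for convex generators. Section 4 deals with linear growth and $L^1$.

## 2 Supersolutions and Their Dual Representation

Fix $T>0$. Let $(\mathcal F_t)_{t\in[0,T]}$ be the augmented filtration of a $d$-dimensional Brownian motion $W$ on $(\Omega,\mathcal F_T,P)$. The letter $C$ denotes constants that may change from line to line.

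Let $g\ge0$ be a predictable generator and $X$ a random variable with $X^-\in L^1$. A *supersolution* is a pair $(Y,Z)$, with $Y$ adapted and càdlàg and $Z$ predictable, such that $\int Z\,dW$ is a supermartingale and

$$Y_s-\int_s^t g_u(Y_u,Z_u)\,du+\int_s^tZ_u\,dW_u\ge Y_t\quad(s\le t),\qquad Y_T\ge X .$$

Then $Y$ is a supermartingale, so $Y\ge0$ when $X\ge0$. Conversely, given these inequalities, $\int Z\,dW$ is a supermartingale whenever $Y$ is bounded below by a martingale. We write $\mathcal A(X)$ for the set of supersolutions and put

$$\mathcal E_0(X)=\inf\{Y_0:(Y,Z)\in\mathcal A(X)\},\qquad\inf\emptyset=\infty .$$

A *solution* is a pair for which the inequalities are equalities. It is *admissible* if it belongs to $\mathcal A(X)$.

Unless stated otherwise, $g:\mathbb R\times\mathbb R^d\to(-\infty,\infty]$ does not depend on $(\omega,t)$. We use the following conditions.

- (Pos) $g\ge0$ and $g(0,0)=0$.
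- (Dec) $g$ is nonincreasing in $y$.
- (Conv) $g$ is jointly convex and lower semicontinuous.
- (Quad) $g(1,z)\le C(1+|z|^2)$ for all $z$.

Under the first three, the conjugate

$$f(\beta,q)=\sup_{y,z}\{-\beta y+q\cdot z-g(y,z)\}$$

is nonnegative, vanishes at $(0,0)$, and is infinite for $\beta<0$. For predictable $\beta\ge0$ and $q$ with $\int_0^T(\beta+|q|^2)\,dt<\infty$, put

$$D_t=e^{-\int_0^t\beta\,ds},\qquad \Gamma_t=\int_0^tD_sf(\beta_s,q_s)\,ds,\qquad \frac{dQ^q}{dP}=\exp\Big(\int_0^Tq\,dW-\frac12\int_0^T|q|^2dt\Big).$$

**Theorem 2.1** ([7]). *Let $g$ satisfy (Conv), (Dec) and (Pos). For every $X\ge0$,*

$$\mathcal E_0(X)=\sup E_{Q^q}[D_TX-\Gamma_T].$$

*The supremum runs over the pairs $(\beta,q)$ for which the density process of $Q^q$ is a bounded martingale and $E_{Q^q}[\Gamma_T]<\infty$.*

For bounded $X$ this is proved in [7, Section 3.1]. The monotone convergence property of $\mathcal E_0$ in [7, Section 2] extends it to $X\ge0$.

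We also need the inequality

$$\mathcal E_0(X)\ge E_{Q^q}[D_TX-\Gamma_T]\tag{2.1}$$

for $X\ge0$ when $\int_0^T|q|^2dt$ and $\Gamma_T$ are bounded. It holds because, for $(Y,Z)\in\mathcal A(X)$, Itô's formula shows that $DY-\Gamma$ is a $Q^q$-local supermartingale, and this process is bounded below.

The passage from supersolutions to solutions is a version of the localization argument of [3].

**Proposition 2.2.** *Let $F$ be a real-valued predictable generator, continuous in $(y,z)$, with $|F|\le C_r(1+|z|^2)$ for $|y|\le r$ and every $r$. Suppose that $X^+$ has a supersolution for the generator $F^+$, and $X^-$ has one for the generator $F^-(-y,-z)$. Then the BSDE with data $(F,X)$ has a solution. If $F\ge0$, the solution can be chosen admissible, and if moreover $X\ge0$, it is the minimal supersolution.*

*Proof.* See Appendix A. ∎

For $F\ge0$, the condition on $X^-$ just says that $X^-\in L^1$. A *rearrangement* of $X$ is a random variable with the same law as $X$. Our nonexistence results all rest on the next observation.

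**Lemma 2.3.** *Let $g\ge0$ and $X\ge0$. Suppose that for every $n\ge1$ there is $\eta_n\ge0$ with $\mathcal E_0(\eta_n)\ge n$ and $P(\eta_n>v)\le2^{-n}P(X>v)$ for all $v\ge0$. Then some rearrangement of $X$ has no supersolution.*

*Proof.* The variable $\eta=\sup_n\eta_n$ satisfies $P(\eta>v)\le P(X>v)$. The probability space is atomless, so $\eta$ equals its quantile function evaluated at some uniform variable $U$, see [13, Appendix A.3]. Let $X'$ be the quantile function of $X$ evaluated at $U$. Then $X'\ge\eta_n$ for all $n$, so $\mathcal E_0(X')=\infty$. ∎

## 3 The Integrability Threshold

Throughout this section $g$ satisfies (Conv), (Dec) and (Pos), and is not a function of $y$ alone. The last assumption means that

$$\bar q:=\sup\{|q|:f(\beta,q)<\infty\text{ for some }\beta\}>0 .$$

A *control* is a triple of deterministic functions $(\beta,q,h)$ on $[0,T]$ such that $q,h\in L^2([0,T];\mathbb R^d)$, and $\beta\ge0$ and $f(\beta,q)$ are integrable. Its *level* is $y_T$, where

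$$\dot y=f(\beta,q)+\big(\beta+\tfrac12|h|^2\big)y,\qquad y_0=1 .$$

Its *gain* is

$$J=\int_0^T\big(q\cdot h+\tfrac12|q|^2-\beta\big)\,dt .$$

We define

$$\Lambda(x)=\sup\{J:\ y_T\le x\}\quad\text{for }x>1,\qquad\Lambda(x)=0\quad\text{for }x\le1 .$$

Here $\beta$ and $q$ play the role of the dual variables, and $h$ is the additional drift observed on the paths where the claim is paid.

**Theorem 3.1.** *If $g$ satisfies (Quad), then $\Lambda$ is finite and the following hold.*

*(i) If $X^-\in L^1$ and $E[X^+e^{\theta\Lambda(X^+)}]<\infty$ for some $\theta>1$, then $\mathcal A(X)\ne\emptyset$. If $g$ is real-valued, the BSDE has an admissible solution.*

*(ii) If $X\ge0$ and $E[Xe^{\theta\Lambda(X)}]=\infty$ for some $\theta\in(0,1)$, then some rearrangement of $X$ has no supersolution.*

*If (Quad) fails, then $\Lambda=\infty$ on $(1,\infty)$, and the conclusion of (ii) holds for every unbounded $X\ge0$.*

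### 3.1 The Control Problem

For a control, define $D$ and $\Gamma$ as in Section 2 and put $\Pi_t=\frac12\int_0^t|h|^2ds$. Then

$$y_T=\frac{e^{\Pi_T}}{D_T}\Big(1+\int_0^Te^{-\Pi_t}\,d\Gamma_t\Big)\ \ge\ \frac{1+\Gamma_T}{D_T}.\tag{3.1}$$

We use two operations on controls.

- *Switching off* a control on a set of times means replacing it by $(0,0,0)$ there. This does not increase the level.
- *Thinning* by $\vartheta\in(0,1)$ means switching off wherever the fractional part of $kt$ exceeds $\vartheta$, for a large integer $k$.

As $k\to\infty$, the indicator of the remaining times tends weakly to $\vartheta$. The gain therefore tends to $\vartheta J$. By (3.1), the level tends to $y^\vartheta_T$, where $y^\vartheta$ solves the state equation with its right-hand side multiplied by $\vartheta$. Since $y^\vartheta\le y$,

$$y_T^\vartheta-1\le\vartheta(y_T-1).\tag{3.2}$$

**Lemma 3.2.**

*(a) The function $\Lambda$ is nonnegative and nondecreasing, and $\Lambda(x)/(x-1)$ is nonincreasing on $(1,\infty)$.*

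*(b) $\liminf_{x\to\infty}\Lambda(x)/\sqrt{2T\ln x}\ge\bar q$.*

*(c) Finiteness of $\Lambda$ is equivalent to (Quad), and to*

$$|q|^2\le C\,(1+\beta+f(\beta,q))\quad\text{for all }\beta\ge0,\ q\in\mathbb R^d.\tag{3.3}$$

*In that case a real-valued $g$ satisfies $g(y,z)\le C_r(1+|z|^2)$ for $y\ge-r$.*

*Proof.* (a) The first two properties are clear. The third follows by thinning, from (3.2).

(b) Take a constant pair $(\beta,q)$ with $f(\beta,q)<\infty$, and a constant $h$ in the direction of $q$ with $\Pi_T=\ln x-C$. For a suitable $C$ the level is at most $x$, by (3.1). The gain is at least $|q|\sqrt{2T(\ln x-C)}-\beta T$.

(c) Since $g(1,z)=\sup_{\beta,q}\{q\cdot z-\beta-f(\beta,q)\}$, (Quad) is equivalent to (3.3). A control of level at most $x$ has $\int_0^T(f+\beta+\frac12|h|^2)\,dt\le x-1$, so (3.3) bounds its gain.

Conversely, apply a constant triple $(\beta,q,0)$ for a time $\Delta=T/(1+\beta+f(\beta,q))$ and then switch off. The level is at most $e^T$. Hence $\frac12\Delta|q|^2\le\Lambda(e^T)+T$, which is (3.3) if $\Lambda(e^T)<\infty$. By (a), $\Lambda$ is finite at all points of $(1,\infty)$ or at none.

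Finally, let $g$ be real-valued. Then $\frac12f(\beta,q)\ge(r+1)\beta-\frac12g(-2r-2,0)$. For $y\ge-r$ this gives $-\beta y-f\le C_r-\frac12(\beta+f)$, and (3.3) yields the quadratic bound. ∎

Random drifts will satisfy the constraint on the level only up to an error. The next lemma removes that error at a negligible cost in gain.

Let $\delta\ge0$ and $t^*=\inf\{t:\Pi_T-\Pi_t\le\delta\}$. *Cutting* a control by $\delta$ means setting $h=0$ on $(t^*,T]$. If $\bar q=\infty$, we also switch off the control at those $t>t^*$ where $\beta_t>|q_t|^2$. Define

$$r(\delta,x)=\begin{cases}\bar q\sqrt{2T\delta},&\bar q<\infty,\\ \delta+\sqrt{6\delta\Lambda(x)},&\bar q=\infty.\end{cases}$$

This function is increasing and concave in $\delta$. Under (Quad), Lemma 3.2(b) gives, for every $C$,

$$r(C\sqrt{\ln x},x)=o(\Lambda(x))\qquad(x\to\infty).\tag{3.4}$$

**Lemma 3.3.** *Assume (Quad), and let a control satisfy $1+\Gamma_T\le xD_T$ for some $x>1$.*

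*(a) $\int_0^T|q|^21_{\{\beta\le|q|^2\}}\,dt\le3\Lambda(x)$.*

*(b) After cutting by $\delta$, the level is at most $e^{-\delta}y_T+(1+\Gamma_T)/D_T$, and the gain is at least $J-r(\delta,x)$.*

*Proof.* (a) Switch off where $\beta>|q|^2$. Elsewhere, replace $h$ by the vector of length $\sqrt\beta$ in the direction of $q$. There the integrand of the gain is at least $\frac12|q|^2$.

Now thin by $2/3$. On the retained times the limiting state equation is $\dot y=\frac23f+\beta y$. The limiting level is therefore at most $(1+\Gamma_T)/D_T\le x$. The claim follows because $\Lambda$ is continuous on $(1,\infty)$, by Lemma 3.2(a).

(b) Setting $h=0$ after $t^*$ gives the level

$$D_T^{-1}\Big[e^{\Pi_{t^*}}\Big(1+\int_0^{t^*}e^{-\Pi}\,d\Gamma\Big)+\Gamma_T-\Gamma_{t^*}\Big].$$

Either $t^*=0$ or $\Pi_{t^*}=\Pi_T-\delta$, and the stated bound holds in both cases. Switching off can only lower the level further.

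For the gain, note that $\int_{t^*}^T|h|^2dt\le2\delta$. If $\bar q<\infty$, the loss is $\int_{t^*}^Tq\cdot h\,dt\le\bar q\sqrt{2T\delta}$. If $\bar q=\infty$, the loss on $\{\beta\le|q|^2\}$ is at most $\sqrt{6\delta\Lambda(x)}$, by (a). On $\{\beta>|q|^2\}$ we have $q\cdot h+\frac12|q|^2-\beta\le\frac12|h|^2$, so the loss there is at most $\delta$. ∎

### 3.2 Existence

We use the following entropy formula, see [12, 16]. Let $Q=Q^q$, and let $R\ll Q$ have finite relative entropy $H(R|Q)$ and density process $L$. Then there is a predictable $h$ such that $W^R=W-\int(q+h)\,dt$ is an $R$-Brownian motion and

$$\ln L_t=\int_0^th\,dW^R+\frac12\int_0^t|h|^2ds\quad R\text{-a.s.},\qquad H(R|Q)=\frac12E_R\int_0^T|h|^2dt .\tag{3.5}$$

*Proof of Theorem 3.1(i).* By Proposition 2.2 and Lemma 3.2(c), it suffices to show that $\mathcal E_0(X)<\infty$ when $X\ge0$. The moment assumption gives

$$xP(X>x)\le e^{-\theta\Lambda(x)}\quad\text{for large }x.\tag{3.6}$$

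Choose $\varepsilon\in(0,1)$ so small that $\kappa:=\varepsilon+1/(1-\varepsilon)$ satisfies $(1+\varepsilon)\kappa<\theta$. Put $x_j=(1+\varepsilon)^j$.

*Reduction to one layer.* Fix $(\beta,q)$ as in Theorem 2.1, and write $Q=Q^q$ and $N=1+E_Q[\Gamma_T]$. Let

$$A_j=\{x_{j-1}<X\le x_j,\ \ (1-\varepsilon)(1+\Gamma_T)\le x_jD_T\}.$$

We claim that there is $j_0\ge1/\varepsilon$, independent of $(\beta,q)$, such that

$$x_jE_Q[D_T1_{A_j}]\le N/j^2\quad\text{for all }j>j_0 .\tag{3.7}$$

This is enough. Indeed,

$$D_TX\le x_{j_0}+(1-\varepsilon)(1+\Gamma_T)+\sum_{j>j_0}x_jD_T1_{A_j},$$

so $E_Q[D_TX]\le x_{j_0}+N$. Theorem 2.1 then gives $\mathcal E_0(X)\le x_{j_0}+1$.

Suppose that the inequality in (3.7) fails for some large $j$. Write $x=x_j$, $A=A_j$ and $a=E_Q[D_T1_A]$, so that $a>N/(j^2x)$. Define $R$ by

$$dR/dQ=L_T=D_T1_A/a ,$$

and let $h$ be as in (3.5). For $R$-almost every $\omega$, the triple $(\beta,q,h)(\omega)$ is a control. We estimate its expected gain from both sides.

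*First inequality.* By the definition of $R$,

$$H(R|Q)=-\ln a-E_R\int_0^T\beta\,dt\le\ln(j^2x).$$

The density $dR/dP$ is bounded, so (3.5) with $P$ in place of $Q$ gives $H(R|P)=\frac12E_R\int_0^T|q+h|^2dt$. Subtracting the two entropies, we obtain

$$E_R[J]=H(R|P)+\ln a .$$

Since $R(A)=1$, Jensen's inequality gives $H(R|P)\ge-\ln P(A)$. Together with (3.6), this shows

$$E_R[J]\ge\theta\Lambda(x_{j-1})-\ln\big((1+\varepsilon)j^2\big).\tag{3.8}$$

*Second inequality.* Put

$$m^*=\max_{t\le T}\Big|\int_0^th\,dW^R\Big|,\qquad V=1+\int_0^TL_t^{-1}\,d\Gamma_t .$$

A change of measure gives $E_R[V]\le N$. Doob's inequality gives $E_R[m^*]\le2\sqrt{2\ln(j^2x)}$. By (3.1) and (3.5), the level satisfies

$$y_T\le e^{2m^*}\frac{L_T}{D_T}\,V=e^{2m^*}\frac Va\le x\,j^2e^{2m^*}\frac VN\qquad R\text{-a.s.}$$

Let $\delta=2m^*+\ln\big(1+j^2V/(\varepsilon N)\big)$. Then $e^{-\delta}y_T\le\varepsilon x$. By Jensen's inequality, $E_R[\delta]\le C\sqrt{\ln x}$, with $C$ depending only on $\varepsilon$.

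On $A$ we have $(1+\Gamma_T)/D_T\le x/(1-\varepsilon)$. By Lemma 3.3(b), applied path by path, cutting by $\delta$ produces a control of level at most $\kappa x$. Therefore $J\le\Lambda(\kappa x)+r(\delta,\kappa x)$ holds $R$-a.s. Concavity of $r$, (3.4) and Lemma 3.2(a) now give

$$E_R[J]\le(1+o(1))\Lambda(\kappa x)\le(1+o(1))(1+\varepsilon)\kappa\,\Lambda(x_{j-1}).\tag{3.9}$$

Here $o(1)$ tends to $0$ as $j\to\infty$, uniformly in $(\beta,q)$.

By Lemma 3.2(b), $\ln j=o(\Lambda(x_{j-1}))$. Since $(1+\varepsilon)\kappa<\theta$, the bounds (3.8) and (3.9) are incompatible for large $j$. This proves (3.7). ∎

**Remark 3.4.** Existence passes to random and nonconvex equations. Let $g$ be real-valued with (Quad). Let $F$ be a predictable generator, continuous in $(y,z)$, with $-g(-y,-z)\le F_t(y,z)\le g(y,z)$. By Proposition 2.2, the BSDE with data $(F,X)$ has a solution whenever $E[|X|e^{\theta\Lambda(|X|)}]<\infty$ for some $\theta>1$.

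### 3.3 Nonexistence

**Proposition 3.5.** *Assume (Quad). Let $\theta\in(0,1)$ and $n\ge1$. For every sufficiently large $x$ there is an event $A$ with*

$$xP(A)\le e^{-\theta\Lambda(x)}\qquad\text{and}\qquad\mathcal E_0(x1_A)\ge n .$$

*Proof.* Choose $\vartheta$ and $\varepsilon>0$ with $\theta<\vartheta<1-3\varepsilon$. Put $\rho=\sqrt{8\ln x}$ and $\delta=2\rho+\ln(2/\varepsilon)$.

*The control.* Take a control of level at most $x$ and gain at least $\Lambda(x)-1$. Thin it by $\vartheta$, and switch it off on a short interval $[0,t_0]$. For large $x$ the result has level at most $(1-3\varepsilon)x$ and gain at least $\vartheta\Lambda(x)-2$, and it satisfies $e^{\Pi_T}/D_T\le x^{1-3\varepsilon}$.

Now cut by $\delta$. From here on all symbols refer to the cut control, for which $h=0$ after $t^*$. By (3.1),

$$\Gamma_T\le(1-3\varepsilon)xD_T,\qquad \int_0^{t^*}e^{-\Pi}\,d\Gamma\le e^{-\delta-\Pi_T}xD_T,\qquad xD_Te^{-\Pi_T}\ge x^{3\varepsilon}.\tag{3.10}$$

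The middle bound is trivial if $t^*=0$. Otherwise it holds because cutting lowered $\Pi_T$ by exactly $\delta$ and did not lower $D_T$.

Lemma 3.3(b) and (3.4) give $J\ge(\vartheta-o(1))\Lambda(x)$. Moreover, the $L^2$-norm of $q$ satisfies $\|q\|=o(\Lambda(x))$. This is clear if $\bar q<\infty$. Otherwise Lemma 3.3(a) gives $\|q\|^2\le3\Lambda(x)+\ln x$, and we apply Lemma 3.2(b).

*The event.* Let $Q=Q^q$, $R=Q^{q+h}$ and $m_t=\int_0^th\,dW^R$. Then $dR/dQ=e^{m_t+\Pi_t}$ on $\mathcal F_t$. Define

$$S=\Big\{\max_{t\le t^*}|m_t|<\rho,\ \int_0^{t^*}q\,dW^R\ge-2\|q\|\Big\},\qquad S'=\Big\{\int_{t^*}^Tq\,dW^R\ge-\frac{\|q\|}{\sqrt\varepsilon}\Big\}.$$

The inequalities of Doob and Chebyshev give $R(S)\ge\frac12$. Hence

$$Q(S)\ge\tfrac12e^{-\rho-\Pi_T},\qquad\text{and also}\qquad Q(|m_t|<\rho)\le e^{\rho-\Pi_t}.\tag{3.11}$$

Since $h=0$ after $t^*$, the event $S'$ is $Q$-independent of $S$, and $Q(S')\ge1-\varepsilon$.

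Put $v=\varepsilon xD_TQ(S)$. By (3.10) and (3.11), $v\ge\frac\varepsilon2x^{3\varepsilon}e^{-\rho}$, which exceeds $n$ for large $x$. Choose $B\in\mathcal F_{t_0}$ with $P(B)=n/v$. As the control vanishes on $[0,t_0]$, we have $Q(B)=n/v$, and $B$ is $Q$-independent of $(m,S,S')$. Let $A=B\cap S\cap S'$.

*Its price.* In (2.1), use the pair that follows $(\beta,q)$ until one of the conditions $B$, $|m_t|<\rho$, $S$ is seen to fail, and equals $(0,0)$ afterwards. The associated measure agrees with $Q$ up to that stopping time. Hence

$$\mathcal E_0(x1_A)\ge\frac nv\Big[(1-\varepsilon)xD_TQ(S)-\int_0^{t^*}e^{\rho-\Pi}\,d\Gamma-Q(S)\Gamma_T\Big].$$

By (3.10), (3.11) and the choice of $\delta$, the integral is at most $\varepsilon xD_TQ(S)$. The bracket is therefore at least $v$, and $\mathcal E_0(x1_A)\ge n$.

*Its probability.* On $A$,

$$\ln\frac{dQ}{dP}=\int_0^Tq\,dW^R+\int_0^T\big(q\cdot h+\tfrac12|q|^2\big)dt\ge J-\ln D_T-\frac{3\|q\|}{\sqrt\varepsilon}.$$

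Since $Q(A)\le nQ(S)/v$, it follows that

$$xP(A)\le\frac n\varepsilon\exp\Big(-J+\frac{3\|q\|}{\sqrt\varepsilon}\Big).$$

For large $x$ this is at most $e^{-\theta\Lambda(x)}$. ∎

*End of the proof of Theorem 3.1.* For (ii), take $\theta<\theta'<\theta''<1$. There are arbitrarily large $x$ with $xP(X>x)\ge e^{-\theta'\Lambda(x)}$. To see this, suppose otherwise and put $x_j=(1+\varepsilon)^j$ with $(1+\varepsilon)\theta<\theta'$. Lemma 3.2 would then give, for some $c>0$ and all large $j$,

$$E[Xe^{\theta\Lambda(X)};\,x_j<X\le x_{j+1}]\le(1+\varepsilon)e^{\theta\Lambda(x_{j+1})-\theta'\Lambda(x_j)}\le e^{-c\sqrt j}.$$

These bounds are summable, contrary to the hypothesis.

For each $n$, apply Proposition 3.5 with $\theta''$ at a large such $x$. We obtain $P(A)\le2^{-n}P(X>x)$, and Lemma 2.3 applies to $\eta_n=x1_A$.

Finally, suppose (Quad) fails, so that (3.3) fails. Apply a constant pair $(\beta,q)$ on $[0,\Delta]$, where $\Delta=T/(1+\beta+f(\beta,q))$. We can make $\Delta|q|^2$ arbitrarily large. The event $A=\{q\cdot W_\Delta\ge\Delta|q|^2\}$ then has arbitrarily small probability under $P$, and probability $\frac12$ under the dual measure. By (2.1), $\mathcal E_0(x1_A)\ge\frac12e^{-T}x-T$ for every $x>0$. If $X$ is unbounded, Lemma 2.3 applies again. ∎

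The theorem depends on $\Lambda$ only up to asymptotic equivalence. We close the section by computing it.

**Example 3.6.** Let $b>0$, and let $p_b(t)\ge1$ be the root of $p-1-\ln p=b^2t/2$. In the rows marked with $\sim$, $g$ is any convex function of $z$ that satisfies (Pos) and has the stated behaviour at infinity.

| Generator | $\Lambda(x)$ is asymptotic to |
|---|---|
| $b\lvert z\rvert$ | $b\sqrt{2T\ln x}$ |
| $\sim b\lvert z\rvert(\ln\lvert z\rvert)^\lambda$, $0<\lambda<\frac12$ | $b\sqrt{2T/(2\lambda+1)}\,(\ln x)^{\lambda+1/2}$ |
| $\sim b\lvert z\rvert\sqrt{\ln\lvert z\rvert}$ | $(p_b(T)-1)\ln x$ |
| $\sim b\lvert z\rvert(\ln\lvert z\rvert)^\lambda$, $\lambda>\frac12$ | $\frac12b^2T(\ln x)^{2\lambda}$ |
| $\lvert z\rvert^\alpha/\alpha$, $1<\alpha\le2$ | $\frac T2(\alpha'x/T)^{2/\alpha'}$, where $\alpha'=\frac{\alpha}{\alpha-1}$ |
| $\lvert z\rvert^2/y$ for $y>0$ (closed convex extension) | $2\ln x$ |

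The first row, which is the threshold of [14], follows from Lemma 3.2(b) and the Cauchy–Schwarz inequality.

In the fifth row, $f=|q|^{\alpha'}/\alpha'$ and $\int_0^T f\,dt\le x$. Hölder's inequality bounds $\frac12\|q\|^2$ by the stated quantity. This bound is asymptotically attained by a constant $q$ with $h=0$. The cross term is at most $\|q\|\sqrt{2\ln x}$ and is negligible.

In the last row, $f$ vanishes for $\beta\ge|q|^2/4$ and is infinite otherwise. The integrand of $J$ is at most $2(\beta+\frac12|h|^2)$, with equality for $q=2h$ and $\beta=|h|^2$.

In the three logarithmic rows, $\beta=0$ and $\ln f(0,q)\sim(|q|/b)^{1/\lambda}$. Put $\ell=\ln x$ and $s=\ln y$, and fix a small $\eta>0$. For large $x$, at the times where $|q|>(1+\eta)b(s+\eta\ell)^\lambda$ we have $\dot s\ge fe^{-s}\ge e^{\eta\ell}|q|^2$. These times therefore contribute $o(1)$ to $J$. At all times, $|h|\le\sqrt{2\dot s}$.

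In the other direction, let $s$ increase from $0$ to $(1-\eta)\ell$. Take $h$ and $q$ parallel, with $|h|=\sqrt{2\dot s}$ and $|q|=(1-\eta)bs^\lambda$. Then $f\le Ce^s$, so the level is at most $Cx^{1-\eta}$. Letting $\eta\to0$, we are left with maximizing

$$\int_0^T\big(bs^\lambda\sqrt{2\dot s}+\tfrac12b^2s^{2\lambda}\big)dt$$

over nondecreasing absolutely continuous $s$ with values in $[0,\ell]$.

- For $\lambda<\frac12$ the first term dominates, and Cauchy–Schwarz gives its maximum.
- For $\lambda>\frac12$ the second term dominates.
- For $\lambda=\frac12$ the integrand is at most $\frac d{dt}[(p_b-1)s]$, with equality when $s$ is proportional to $1-1/p_b$.

The upper bounds on $\Lambda$ use only the upper asymptotic bound on $g$.

**Corollary 3.7.** *Let $g=g(z)$ be real-valued, and put $b=\limsup_{|z|\to\infty}g(z)/(|z|\sqrt{\ln|z|})$. There is $p^*\in[1,\infty]$ such that every $X\in L^p$ has an admissible solution if $p>p^*$, while some $X\in L^p$ has no supersolution if $1\le p<p^*$. It satisfies*

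$$1+b^2T/2\le p^*\le p_b(T),$$

*and $p^*=p_b(T)$ if the upper limit defining $b$ is a limit. In particular, $p^*=1$ if and only if $b=0$, and $p^*<\infty$ if and only if $b<\infty$.*

*Proof.* By Theorem 3.1, $p^*=1+\limsup_{x\to\infty}\Lambda(x)/\ln x$. Example 3.6 gives the upper bound and the case of a limit.

For the lower bound, let $0<b'<b$. Take $z$ arbitrarily large with $g(z)\ge a|z|$, where $a=b'\sqrt{\ln|z|}$. A subgradient $q$ of $g$ at $z$ has $|q|\ge a$ and $f(0,q)\le|q||z|$. By convexity, $q'=aq/|q|$ has $f(0,q')\le a|z|$. The constant control $(0,q',0)$ shows that $\Lambda(1+Ta|z|)\ge Ta^2/2$. ∎

## 4 Linear Growth and Integrable Terminal Conditions

We now drop convexity. Let $g=g(z)$ be real-valued and continuous, and satisfy (Pos). For $c\ge0$ put

$$\gamma(c)=\sup_{z\ne0}\frac{2\,(g(z)-1-c)^+}{|z|^2},\qquad I(x)=\int_0^x\gamma(c)\,dc,\qquad\Lambda_0(x)=2\sqrt{T\,I(x)} .$$

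Thus $\gamma(c)$ is the least nonnegative constant with $g\le1+c+\frac12\gamma(c)|z|^2$.

If $g$ has at most linear growth, then $g\le1+C|z|$. In that case $\gamma$ is finite, continuous, convex and nonincreasing. Writing $\gamma'$ for its right derivative, we have

$$c\gamma(c)+c^2|\gamma'(c)|\le C,\qquad|I(\lambda x)-I(x)|\le C|\ln\lambda|\qquad(c,x,\lambda>0).\tag{4.1}$$

**Theorem 4.1.** *Let $g$ have at most linear growth. Then statements (i) and (ii) of Theorem 3.1 hold with $\Lambda_0$ in place of $\Lambda$.*

*Proof of (i).* By Proposition 2.2 it suffices to find a supersolution when $X\ge0$. Choose $\kappa>1$ and $\varepsilon,\eta>0$ with $\kappa^2\sqrt{1+\varepsilon/T}\le\theta$ and $(1-\eta)\kappa>1$. For a large constant $a_0$, put $a=a_0+I$ and $s=t+\varepsilon$. On $[0,T]\times(0,\infty)$ define

$$c(t,y)=y\sqrt{a(y)/s},\qquad w(t,y)=2\kappa\sqrt{s\,a(c(t,y))},\qquad\varphi(t,y)=\int_0^ye^{w(t,u)}\,du .$$

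In this proof, $o(1)$ tends to $0$ as $a_0\to\infty$, uniformly in $(t,y)$.

By (4.1), $a(c)=(1+o(1))a(y)$. Since $c_y\ge\sqrt{a(y)/s}$ and $c_t=-c/(2s)$, we get

$$w_y\ge\kappa(1-o(1))\gamma(c),\qquad w_t=\kappa\sqrt{\frac{a(c)}s}\Big(1-\frac{c\gamma(c)}{2a(c)}\Big)=\kappa(1+o(1))\sqrt{\frac{a(y)}s}.$$

For $u\in[\eta y,y]$, (4.1) also gives $a(u)=(1+o(1))a(y)$ and $w(t,u)=w(t,y)+o(1)$. We bound $\varphi_t$ from below by integrating $w_te^w$ over this interval only. For $a_0$ large we find

$$\varphi_t\ge c\,\varphi_y,\qquad\varphi_{yy}\ge\gamma(c)\,\varphi_y,\qquad\varphi(T,y)\le Cye^{\theta\Lambda_0(y)} .$$

In particular $\varphi(T,X+T)$ is integrable. Define $U>0$ by $\varphi(t,U_t)=E[\varphi(T,X+T)\mid\mathcal F_t]$. By Itô's formula, for some $Z$,

$$dU=Z\,dW-\frac{\varphi_t+\frac12\varphi_{yy}|Z|^2}{\varphi_y}\,dt .$$

The fraction is at least $c+\frac12\gamma(c)|Z|^2\ge g(Z)-1$. The process $Y_t=U_t-t$ is bounded below and ends at $X$. Hence $(Y,Z)\in\mathcal A(X)$. ∎

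*Proof of (ii).* We may assume $X\in L^1$, since otherwise $\mathcal A(X)=\emptyset$. Then $I(\infty)=\infty$, and so $\gamma>0$ everywhere. Fix $\theta<\theta'<\theta''<1$. There are arbitrarily large $x$ with

$$E[X;X>x]\ge e^{-\theta'\Lambda_0(x)}.\tag{4.2}$$

Otherwise, summing over the sets $\{j<\Lambda_0(X)\le j+1\}$ would make the moment finite. Fix $n\ge1$ and a large such $x$. Put $T_0=(\theta'')^2T$, and fix $\kappa>1$ and $T_1$ with $\kappa T_0<T_1<T$. Let $\nu=\lceil\sqrt{I(x)/T_0}\rceil$, which tends to infinity with $x$.

*A forward process.* For each integer $i\ge1$, let $z_i$ attain the supremum defining $\gamma(i)$. Then $-2/|z_i|^2$ is a subgradient of $\gamma$ at $i$. Define $Y$ by $Y_0=n$ and

$$dY=z\,dW-(g(z)-1)\,dt .$$

When $\nu Y$ is at the integer $j$, we set $z=z_{j+2}$ and keep this value until $\nu Y$ reaches $j\pm1$. We stop $Y$ at the time $\sigma$ when it hits $0$ or $x$, and put $\zeta=Y_{\sigma\wedge T_1}$.

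The index in use lies in $[\nu Y+1,\nu Y+3]$. Hence, before $\sigma$,

$$\frac{2(g(z)-1)}{|z|^2}\ge k_1(Y):=\gamma(\nu Y+3)+\nu Y|\gamma'(\nu Y+3)|,\qquad\frac2{|z|^2}\le|\gamma'(\nu Y)| .\tag{4.3}$$

*Paths that reach $x$.* Let $\psi_1(y)=\int_0^y\exp(\int_0^uk_1)\,du$. By (4.3) and Itô's formula, $\psi_1(Y)$ is a supermartingale. Integration by parts and (4.1) give

$$\int_0^xk_1\ge\frac{2I(x)-C}{\nu}\ge\theta''\Lambda_0(x)-C,\qquad\int_0^nk_1\le\frac{2I(\nu n)}\nu\to0 .$$

Also $yk_1(y)\le C/\nu$, so $\psi_1(x)\ge\frac x2\psi_1'(x/2)\ge x\psi_1'(x)/C$. For large $x$ it follows that

$$xP(\zeta=x)\le Cn\,e^{-\theta''\Lambda_0(x)} .$$

*Paths that are too slow.* Let $\mu=K\Lambda_0(x)$, where $K=2/(T_1-\kappa T_0)$. Define

$$k_2(y)=\kappa\mu y|\gamma'(\nu y)|,\qquad\psi_2(y)=\int_0^y\exp\Big(-\int_0^uk_2\Big)du .$$

By (4.1), $yk_2(y)\le C\mu/\nu^2\to0$. Hence $\psi_2(y)\le\kappa y\psi_2'(y)$ for large $x$. The second bound in (4.3) then shows that $e^{\mu t}\psi_2(Y_t)$ is a supermartingale up to $\sigma$.

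By concavity, $y\psi_2'(x)\le\psi_2(y)\le y$ on $[0,x]$. Integration by parts gives

$$-\ln\psi_2'(x)\le\kappa\mu\,I(\nu x)/\nu^2\le\kappa\mu\,(T_0+o(1)).$$

Therefore $E[\zeta;\sigma>T_1]\le ne^{-\Lambda_0(x)}$ for large $x$. Combining the two estimates with (4.2), we can choose $x$ so that

$$E[\zeta]\le2^{-n}E[X;X>x].$$

*The terminal condition.* From the increments of $W$ on $[T_1,T]$, construct independent variables $U$ and $\tilde X$. Here $U$ is uniform on $(0,1)$, and $\tilde X$ has the law of $X$ given $X>x$. Since $\zeta\le x\le E[\tilde X]$, the variable

$$\eta_n=\tilde X\,1_{\{U<\zeta/E[\tilde X]\}}$$

satisfies $E[\eta_n\mid\mathcal F_{T_1}]=\zeta$ and $P(\eta_n>v)\le2^{-n}P(X>v)$ for all $v\ge0$.

Let $(\bar Y,\bar Z)\in\mathcal A(\eta_n)$. Then $\bar Y_{T_1}\ge\zeta$. Only finitely many $z_i$ occur in the definition of $Y$. As $g$ is continuous and positive, there is $M$ with $g(z')\ge g(z_i)-1-M|z'-z_i|$ for all $z'$ and all these $i$.

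By Girsanov's theorem, $\bar Y-Y$ is a local supermartingale on $[0,T_1]$ under an equivalent measure. It is bounded below and ends at a nonnegative value, so $\bar Y_0\ge n$. Lemma 2.3 completes the proof. ∎

**Example 4.2.** If $g(z)\sim b|z|(\ln|z|)^\lambda$ with $\lambda\le0$, then $\gamma(c)\sim b^2(\ln c)^{2\lambda}/(2c)$. The formula in the second row of Example 3.6 therefore remains valid for $-\frac12<\lambda\le0$. For $\lambda=-\frac12$ we obtain $\Lambda_0(x)\sim b\sqrt{2T\ln\ln x}$. For $\lambda<-\frac12$ the function $\Lambda_0$ is bounded.

We end with the characterization of the generators that admit all integrable terminal conditions. No growth assumption is made.

**Theorem 4.3.** *Let $g=g(z)$ be real-valued and continuous, and satisfy (Pos). The following are equivalent.*

*(i) The BSDE has an admissible solution for every $X\in L^1$.*

*(ii) $\mathcal A(X)\ne\emptyset$ for every nonnegative $X\in L^1$.*

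*(iii) $\int_0^\infty\gamma(c)\,dc<\infty$.*

*If $g(z)=G(|z|)$ with $G$ nondecreasing, they are also equivalent to*

*(iv) $\displaystyle\int_1^\infty\frac{G(r)^2}{r^3}\,dr<\infty$.*

*Proof.* Assume (iii). Then $c\gamma(c)$ is bounded, and the choice $c=|z|$ shows that $g$ has at most linear growth. Since $\Lambda_0$ is bounded, Theorem 4.1 gives (i). Clearly (i) implies (ii).

Suppose (iii) fails. If $g$ has at most linear growth, then $\Lambda_0(x)\to\infty$. So some integrable $X\ge0$ has $E[Xe^{\Lambda_0(X)/2}]=\infty$, and Theorem 4.1 contradicts (ii).

If $g$ does not have at most linear growth, consider $\tilde g=\min(g,|z|)$. It equals $|z|$ along an unbounded sequence. Its function $\tilde\gamma$ therefore has $\limsup_{c\to\infty} c\tilde\gamma(c)>0$ and, being nonincreasing, is not integrable. Supersolutions for $g$ are supersolutions for $\tilde g$, so (ii) fails again.

Now let $g(z)=G(|z|)$. Splitting the supremum defining $\gamma$ into dyadic shells gives

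$$\int_0^\infty\gamma(c)\,dc\le2\sum_{k\in\mathbb Z:\ G(2^{k+1})>1}4^{-k}G(2^{k+1})^2 ,$$

so (iv) implies (iii).

Conversely, for $j\ge2$ let $r_j$ be the first point where $G$ reaches $2^j$, if there is one. Then $\gamma(c)\ge2^j/r_j^2$ for $c\le2^{j-2}$, and

$$\int_{\{2^j\le G<2^{j+1}\}}\frac{G(r)^2}{r^3}\,dr\le\frac{2\cdot4^j}{r_j^2}\le16\int_{2^{j-3}}^{2^{j-2}}\gamma(c)\,dc .$$

Summing over $j$ shows that (iii) implies (iv). ∎

## A From Supersolutions to Solutions

We use Kobylanski's monotone stability theorem [15], in the form given in [3]. Let $(Y^n,Z^n)$ solve BSDEs with generators $F^n$, where $Y^n$ is uniformly bounded and monotone in $n$, and $Z^n\in L^2(P\otimes dt)$. Suppose the $F^n$ are continuous in $(y,z)$, satisfy $|F^n|\le C(1+|z|^2)$, and converge to $F$ locally uniformly in $(y,z)$. Then $\lim_nY^n$ is continuous. It is the value process of a solution with generator $F$, terminal condition $\lim_nY^n_T$, and control in $L^2(P\otimes dt)$.

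*Proof of Proposition 2.2.* Let $U$ and $U'$ be the value processes of the supersolutions for $X^+$ and $X^-$. Both are nonnegative.

Let $F^{n,k}$ be the largest $n$-Lipschitz minorant of $F^+$ in $(y,z)$, minus the largest $k$-Lipschitz minorant of $F^-$. Let $Y^{n,k}$ be the bounded solution with generator $F^{n,k}$ and terminal condition $X^+\wedge n-X^-\wedge k$. By the comparison theorem for Lipschitz generators, $Y^{n,k}$ increases in $n$ and decreases in $k$.

We have $F^{n,k}\le F^+$. By linearization, $U-Y^{n,k}$, discounted at a bounded rate, is a local supermartingale under an equivalent measure. It is bounded below and has a nonnegative terminal value. Hence $Y^{n,k}\le U$, and symmetrically $Y^{n,k}\ge-U'$.

For $j>U_0+U_0'$, put $\tau_j=\inf\{t:U_t+U'_t\ge j\}\wedge T$. The processes $Y^{n,k}$ are continuous, so they are bounded by $j$ on $[0,\tau_j]$. Apply the stability theorem to the stopped processes, with the generators truncated in $y$ and multiplied by $1_{[0,\tau_j]}$. First let $n\to\infty$, then $k\to\infty$. The generators converge locally uniformly by Dini's theorem.

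Thus $Y=\lim_k\lim_nY^{n,k}$ solves the equation with generator $F$ on each $[0,\tau_j]$. The controls are consistent in $j$, because they are determined by $\langle Y,W\rangle$. Almost surely $\tau_j=T$ for large $j$, so we obtain a solution on $[0,T]$ with $Y_T=X$.

If $F\ge0$, we may take $U'_t=E[X^-\mid\mathcal F_t]$. Then $Y$ is bounded below by a martingale, so the solution is admissible. The construction of $Y$ does not depend on $U$. Hence, for $X\ge0$, it lies below every supersolution. ∎
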